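\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Planar excited random walks with vanishing drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk on $\Z^2$ whose step at time $n$ is biased to the right by an amount $p_n$ if its current site is new, and is unbiased otherwise. We prove that for $p_n=c\log n\sqrt{(\log\log\log n)/n}$ the walk is recurrent when $c\le 1/\pi$ and transient when $c>1/\pi$. This follows from an integral test which decides recurrence for all sufficiently regular sequences $p_n$. A second test decides transience to the right, which begins only at a strictly larger order of excitation. In particular, for $p_n=n^{-\beta}$ the walk is transient to the right if $\beta<1/2$ and recurrent if $\beta\ge1/2$.
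\end{abstract}

\maketitle

\section{Introduction and statement of main results}

How much excitation does it take to make the planar simple random walk transient? The excited random walk of Benjamini and Wilson \cite{BW} receives a fixed drift to the right whenever it stands on a site for the first time. In dimensions $d\ge2$ it is transient however small this drift is, and it has positive speed and Gaussian fluctuations \cite{BW,Koz,BR,MPRV}. This differs from dimension one, where recurrence is lost at a positive amount of drift per site \cite{Z1}; see \cite{KZ} for a survey. To see a transition in the plane one has to let the drift vanish.

Walks with a drift that decays in time were introduced by Alves, Iacobelli and Valle \cite{AIV}. For a general class of step distributions they proved transience in the direction of the drift when it decays more slowly than $n^{-\beta}$, for a small enough $\beta>0$. Their argument needs the range at time $n$ to exceed $n^{1/2+\beta}$. Alves, Iacobelli, Valle and Zuazn\'abar \cite{AIVZ} then studied the range and the scaling limits, and showed that in the plane the diffusive limit is a Brownian motion for all $\beta\ge1/2$. Such a limit does not decide recurrence. For the nearest neighbor walk with $\beta>1/2$, recurrence follows from absolute continuity with respect to simple random walk. To our knowledge it was not known for $\beta=1/2$, and the transition had not been located. In this paper we locate it exactly.

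\subsection{Excited random walks with time-dependent excitation}
Fix a sequence $(p_n)_{n\ge0}$ in $[0,1]$ and let $X_0=0\in\Z^2$. Put
\[
 \nu_n=\ind{X_n\notin\{X_0,\dots,X_{n-1}\}},
\]
and call $n$ a \emph{fresh time} if $\nu_n=1$. Given the past, the step $X_{n+1}-X_n$ equals
\[
 \pm e_1 \ \text{ with probability } \frac{1\pm p_n\nu_n}{4},\qquad \pm e_2\ \text{ with probability }\frac14 .
\]
The walk is \emph{recurrent} if almost surely it visits every site infinitely often. It is \emph{transient} if $|X_n|\to\infty$ almost surely, and \emph{transient to the right} if $X_n\cdot e_1\to\infty$ almost surely.

Our first result needs no regularity of the sequence. Let
\[
 \phi(n)=\frac{\log n\,(\log\log n)^3}{\sqrt n}.
\]

\begin{thm}\label{thm:right}
If $p_n\ge\phi(n)$ for all large $n$, then the walk is transient to the right.
\end{thm}

For an exact criterion we will assume that the sequence does not oscillate too much.

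\begin{asm}\label{asm}
There are $C_0<\infty$ and $\gamma<1$ such that $\bar p_n=p_n+n^{-1/2}$ satisfies
\[
 C_0^{-1}\bar p_n\le \bar p_k\le C_0(n/k)^{\gamma}\,\bar p_n,\qquad 1\le k\le n .
\]
\end{asm}

\begin{rem}
Assumption \ref{asm} holds for every sequence with $p_n=O(n^{-1/2})$. It also holds for every sequence which is regularly varying with index in $(-1,0)$.
\end{rem}

Planar simple random walk is on a new site at time $k$ with probability about $\pi/\log k$. This suggests that the drift collected by time $n$ is close to $d_n$, where
\begin{equation}\label{hdef}
 d_n=\frac\pi2\sum_{k=2}^n\frac{p_k}{\log k},\qquad\text{and we put}\qquad h(n)=\frac{d_n}{\sqrt n}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:rt}
Under Assumption \ref{asm}, the walk is recurrent if
\begin{equation}\label{test}
 \sum_{n\ge2}\frac{e^{-h(n)^2}}{n\log n}=\infty,
\end{equation}
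and it is transient otherwise.
\end{thm}

Transience to the right is governed by a different series.

\begin{thm}\label{thm:dir}
Let Assumption \ref{asm} hold, and suppose that $h(n)=g(n)+O(1/g(n))$ for a non-decreasing function $g\ge1$ with $g(n)\to\infty$. If
\begin{equation}\label{test2}
 \sum_{n\ge1}\frac{g(n)}{n}\,e^{-g(n)^2}<\infty,
\end{equation}
then the walk is transient to the right. Otherwise $\liminf_n X_n\cdot e_1=-\infty$ almost surely.
\end{thm}

\begin{cor}\label{cor}
Let $c>0$, and let $p_n$ be given for large $n$ by one of the following formulas.
\begin{enumerate}
\item If $p_n=cn^{-\beta}$ with $\beta>0$, the walk is transient to the right for $\beta<1/2$ and recurrent for $\beta\ge1/2$.
\item If $p_n=c\log n\sqrt{(\log\log\log n)/n}$, the walk is recurrent for $c\le1/\pi$ and transient for $c>1/\pi$. It is not transient to the right for any $c$.
\item If $p_n=c\log n\sqrt{(\log\log n)/n}$, the walk is transient. It is transient to the right if and only if $c>1/\pi$.
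\end{enumerate}
\end{cor}

\begin{rem}
The results of \cite{AIV,AIVZ} allow general step distributions and all $d\ge2$. We treat only the nearest neighbor walk in the plane.
\end{rem}

We follow Zerner \cite{Z1,Z2} in compensating the walk by the drift it has consumed and applying optional stopping. Here the compensation is applied to the potential kernel, which gives a discrete Tanaka formula. Summing it along the path to count self-intersections is analogous to the formulas of Rosen and Yor for Brownian motion \cite{Ros,Yor}. For recent work on recurrence of planar excited walks without drift, see Qin \cite{Qin}. There are two main difficulties.
\begin{itemize}
\item A direct change of measure is too costly. Near the threshold, the relative entropy of the walk with respect to simple random walk on $[n,2n]$ is of order $h(n)^2\log n$, while the events which matter have probability about $e^{-h(n)^2}/\log n$. We therefore change measure only on short time intervals, and use martingales on long ones.
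\item The drift depends on the range, and the range depends on the drift. We first show that excitation changes the probability of hitting a point only by a controlled factor, and then use this to compute the drift.
\end{itemize}

Section \ref{sec:prelim} contains the martingale identities and a short-time comparison with simple random walk. Theorem \ref{thm:right} is proved in Section \ref{sec:right}. Section \ref{sec:hit} gives the hitting estimates, and Section \ref{sec:drift} uses them to approximate the walk by a simple random walk with the deterministic drift $d_n$. The two integral tests and Corollary \ref{cor} are deduced in Section \ref{sec:sharp}.

\section{Notation and preliminary estimates}\label{sec:prelim}

Let $\xi_k$ be uniform on $\{\pm e_1,\pm e_2\}$ and $U_k$ uniform on $[0,1]$, all independent. We construct the walk by
\begin{equation}\label{constr}
 X_{k+1}-X_k=\xi_k+2e_1\,\nu_k\ind{\xi_k=-e_1,\ U_k\le p_k}.
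\end{equation}
Then $S_n=\sum_{k<n}\xi_k$ is a simple random walk, and $Y_n=X_n\cdot e_2=S_n\cdot e_2$ is a lazy simple random walk on $\Z$. Let $\F_n=\sigma(\xi_k,U_k:k<n)$. For a stopping time $s$ we write $P_s$ and $E_s$ for probability and expectation given $\F_s$. We put $\br x=1+|x|$ and
\[
 \Delta F(x)=\tfrac14\sum_{|e|=1}F(x+e)-F(x).
\]
The constants $c,C\in(0,\infty)$ may change from line to line.

We will use four classical facts.
\begin{itemize}
\item The potential kernel $a$ satisfies $a(0)=0$, $\Delta a(x)=\ind{x=0}$, and
\begin{equation}\label{akernel}
 \Big|a(x)-\frac2\pi\log\br x\Big|\le C,\qquad |a(x+e_1)-a(x-e_1)|\le \frac{C}{\br x};
\end{equation}
see \cite[Section 4.4]{LL}.
\item By \cite{DE},
\begin{equation}\label{noreturn}
 q_\ell:=P(S_k\ne0\text{ for }1\le k\le \ell)=\frac{\pi}{\log\ell}+O\Big(\frac{\log\log\ell}{\log^2\ell}\Big).
\end{equation}
\item If $|x|\le t^{2/3}$ and $x$ has the parity of $t$, then for large $t$
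\begin{equation}\label{lclt}
 c\,t^{-1}e^{-|x|^2/t}\le P(S_t=x)\le C\,t^{-1}e^{-|x|^2/t};
\end{equation}
see \cite[Chapter 2]{LL}. Also $P(Y_m=y)\le C/\sqrt m$. Since $\br{X_{s+m}-z}\ge 1+|Y_{s+m}-z\cdot e_2|$, it follows that
\begin{equation}\label{logmom}
 E_s\Big[\log^+\frac{\sqrt m}{\br{X_{s+m}-z}}\Big]\le C .
\end{equation}
\item The maximal local time of $Y$ satisfies (see for instance \cite{CF})
\begin{equation}\label{maxlt}
 E\Big[\max_{y\in\Z}\#\{k<m:Y_k=y\}\Big]\le C\sqrt m .
\end{equation}
\end{itemize}

\subsection{Martingale identities}
The drift consumed by time $n$ is
\[
 D_n=\frac12\sum_{k<n}p_k\nu_k .
\]
For any function $F$ on $\Z^2$,
\begin{equation}\label{gen}
 E_k[F(X_{k+1})-F(X_k)]=\Delta F(X_k)+\frac{p_k\nu_k}{4}\big(F(X_k+e_1)-F(X_k-e_1)\big).
\end{equation}
In particular $X_n-D_ne_1$ is a martingale whose increments have second moment at most $1$. Hence
\begin{equation}\label{disp}
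 E_s|X_{s+m}-X_s|\le\sqrt m+E_s[D_{s+m}-D_s].
\end{equation}

\begin{lem}\label{lem:mg}
Let $s\le\tau$ be bounded stopping times, let $z\in\Z^2$ be $\F_s$-measurable, and let $m\ge1$. Then
\begin{equation}\label{tanaka}
 \bigg|E_s[a(X_\tau-z)]-a(X_s-z)-E_s\sum_{k=s}^{\tau-1}\ind{X_k=z}\bigg|\le C\,E_s\sum_{k=s}^{\tau-1}\frac{p_k\nu_k}{\br{X_k-z}},
\end{equation}
and
\begin{equation}\label{riesz}
 E_s\sum_{k=s}^{s+m-1}\frac1{\br{X_k-z}}\le C\big(\sqrt m+E_s[D_{s+m}-D_s]\big).
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{gen} with $F=a(\cdot-z)$, optional stopping and \eqref{akernel}.

For the second, let $f(x)=(1+|x|^2)^{1/2}$. We have $\partial_1^2f=(1+x_2^2)/f^3$ and $\partial_2^2f=(1+x_1^2)/f^3$. Moreover $f$ is $1$-Lipschitz and at least $1$, so it changes by a factor of at most $2$ over unit distance. Therefore $\Delta f(x)\ge c/\br x$. Applying \eqref{gen} to $f(\cdot-z)$ gives
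\[
 c\,E_s\sum_{k=s}^{s+m-1}\frac1{\br{X_k-z}}\le E_s|X_{s+m}-X_s|+E_s[D_{s+m}-D_s],
\]
and \eqref{disp} finishes the proof.
\end{proof}

\subsection{Locally fresh times}
For $k\ge\ell\ge1$ let
\[
 \nu_k^\ell=\ind{X_k\notin\{X_{k-\ell},\dots,X_{k-1}\}}\ \ge\ \nu_k .
\]

\begin{lem}\label{lem:local}
For $k\ge\ell$,
\begin{equation}\label{pinsker}
 \big|E_{k-\ell}[\nu^\ell_k]-q_\ell\big|\le\sqrt\ell\max_{k-\ell\le i<k}p_i .
\end{equation}
Moreover, if $\ell\le t_1\le t_2$ and $w_k\in[0,w]$ are deterministic, then
\begin{equation}\label{conc}
 E\bigg[\max_{t_1\le t\le t_2}\bigg(\sum_{k=t_1}^{t-1}w_k\big(\nu_k^\ell-E_{k-\ell}[\nu_k^\ell]\big)\bigg)^2\bigg]\le 4w^2\ell\, t_2 .
\end{equation}
\end{lem}

\begin{proof}
Given the past, the step at time $i$ has relative entropy at most $p_i^2/2$ with respect to a uniform step. By the chain rule and Pinsker's inequality, the conditional law of $\ell$ consecutive steps is within total variation distance $\sqrt\ell\max p_i$ of that of simple random walk. For simple random walk the mean of $\nu_k^\ell$ is $q_\ell$, by time reversal. This proves \eqref{pinsker}.

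For \eqref{conc}, split the sum according to the residue of $k$ modulo $\ell$. Each of the $\ell$ parts is a martingale with at most $t_2/\ell$ increments, all bounded by $w$. By Doob's inequality its maximum has $L^2$ norm at most $2w\sqrt{t_2/\ell}$. Now add the $\ell$ norms.
\end{proof}

\section{Proof of Theorem \ref{thm:right}}\label{sec:right}

The proof rests on an alternative: a walk which consumes little drift has few self-intersections, and so it has a large range.

\begin{lem}\label{lem:alt}
There is $c_1>0$ such that the following holds for all integers $s\ge0$, $m\ge2$ and all $H\ge1$. With conditional probability at least $1/2$ given $\F_s$,
\[
 D_{s+m}-D_s\ge H\sqrt m\qquad\text{or}\qquad \#\{X_s,\dots,X_{s+m-1}\}\ge\frac{c_1m}{H\log m}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the minimum of $s+m$ and the first $t\ge s$ with $D_t-D_s\ge H\sqrt m$. Then $D_\tau-D_s\le 2H\sqrt m$. Let
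\[
 Q=\#\{(i,k):s\le i\le k<\tau,\ X_i=X_k\}.
\]
For each $i\in[s,s+m)$ apply \eqref{tanaka} between the times $i\wedge\tau$ and $\tau$, with $z=X_{i\wedge\tau}$. Since $a(X_\tau-z)\le C\log m$, summing over $i$ gives
\[
 E_s[Q]\le Cm\log m+C\,E_s\sum_{k=s}^{\tau-1}p_k\nu_k\sum_{i=s}^{k}\frac1{1+|Y_k-Y_i|}.
\]
The inner sum is at most $C\log m$ times the maximal local time of $Y$ during $[s,s+m)$. Also $\sum_{k=s}^{\tau-1}p_k\nu_k\le4H\sqrt m$. Thus \eqref{maxlt} yields $E_s[Q]\le CHm\log m$, and $Q\le 2CHm\log m$ with conditional probability at least $1/2$.

If $D_{s+m}-D_s<H\sqrt m$, then $\tau=s+m$. In this case the Cauchy--Schwarz inequality gives
\[
 m^2\le 2Q\cdot\#\{X_s,\dots,X_{s+m-1}\},
\]
which proves the lemma.
\end{proof}

\begin{prop}\label{prop:strong}
For all large $n$, if $p_k\ge\phi(n)$ for $n/\log^2n\le k<n$, then
\[
 P\Big(\min_{n\le t\le 2n}X_t\cdot e_1<\sqrt n\Big)\le \frac{2}{\log^{2}n}.
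\]
\end{prop}

\begin{proof}
Write $L=\log n$ and $\lambda=\log L$. Take $\lceil3\lambda\rceil$ consecutive intervals in $[0,n]$ of length $m=\lfloor n/\lceil3\lambda\rceil\rfloor\ge n/(4\lambda)$, and apply Lemma \ref{lem:alt} to each of them with $H=12\lambda$. Except with probability $2^{-3\lambda}\le L^{-2}$, one of the two alternatives occurs on some interval.

The first alternative gives $D_n\ge6\sqrt{n\lambda}$. The second gives at least $cn/(\lambda^2L)$ fresh times before $n$. At most $1+n/L^2$ of these precede $n/L^2$, so again
\[
 D_n\ge c\,\phi(n)\frac{n}{\lambda^2L}=c\lambda\sqrt n\ge6\sqrt{n\lambda}.
\]

The martingale $X_t\cdot e_1-D_t$ has increments bounded by $3/2$. By the maximal form of Azuma's inequality it stays above $-5\sqrt{n\lambda}$ until time $2n$, except with probability $e^{-25\lambda/9}\le L^{-2}$. Since $D_t$ is non-decreasing, the proposition follows.
\end{proof}

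\begin{proof}[Proof of Theorem \ref{thm:right}]
The function $\phi$ is eventually decreasing, so Proposition \ref{prop:strong} applies to $n=2^j$ for all large $j$. Its bounds are summable in $j$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Hitting probabilities}\label{sec:hit}

From now on Assumption \ref{asm} is in force. Increasing $\gamma$ if necessary, we assume $\gamma\ge1/2$, and we fix
\[
 \theta=\frac{1-\gamma}{100}\le\frac1{200}.
\]
The letter $n$ will denote a sufficiently large power of $2$, and $L=\log n$. Constants may depend on $C_0$ and $\gamma$. We call $n$ \emph{weak} if $\bar p_n\le L^{1+\theta}/\sqrt n$, and \emph{strong} otherwise.

If $n$ is strong and $n/L^2\le k\le n$, then
\[
 p_k\ge\frac{\bar p_n}{C_0}-\frac L{\sqrt n}\ge \frac{cL^{1+\theta}}{\sqrt n}\ge\phi(n).
\]
This gives a lower bound on $h$, and it allows us to apply Proposition \ref{prop:strong}. We obtain
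\begin{equation}\label{strong}
 \min_{n\le t\le2n}h(t)\ge cL^\theta,\qquad P\Big(\min_{n\le t\le2n}X_t\cdot e_1<\sqrt n\Big)\le\frac2{L^{2}}\qquad(n\text{ strong}).
\end{equation}

In the rest of this section and in the next one, $n$ is weak. By Assumption \ref{asm},
\begin{equation}\label{pbound}
 p_k\le C\Big(\frac nk\Big)^\gamma\frac{L^{1+\theta}}{\sqrt n},\qquad 1\le k\le4n.
\end{equation}
Set
\[
 \ell=\lfloor n^{1/4}\rfloor,\qquad n_1=\lceil n^{9/10}\rceil .
\]
Then $p_k\le Cn^{-1/3}$ for $n_1/2\le k\le4n$. Hence \eqref{noreturn} and \eqref{pinsker} give
\begin{equation}\label{fresh}
 E_{k-\ell}[\nu_k^\ell]\le C/L,\qquad n_1\le k\le4n .
\end{equation}

In the next two lemmas $m\ge n^{3/4}$ is an integer, $s$ is a stopping time with $n_1\le s\le 4n-m$, and $z\in\Z^2$ is $\F_s$-measurable. Further, $\eta$ is a constant such that
\[
 p_k\le \eta L/\sqrt m\qquad\text{for }s\le k<s+m .
\]
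The first lemma controls the error term in \eqref{tanaka}. Because only fresh times contribute to this term, we gain a factor $1/L$.

\begin{lem}\label{lem:err}
We have
\[
 E_s[D_{s+m}-D_s]\le C\eta\sqrt m,\qquad E_s\sum_{k=s}^{s+m-1}\frac{p_k\nu_k}{\br{X_k-z}}\le C\eta(1+\eta).
\]
\end{lem}

\begin{proof}
By \eqref{fresh}, the conditional expected number of fresh times in $[s,s+m)$ is at most $\ell+Cm/L\le Cm/L$. This gives the first bound.

For the second, consider $\sum_k\nu_k/\br{X_k-z}$. The terms with $k<s+\ell$ contribute at most $\ell$. The terms with $|X_k-z|\le2\ell$ contribute at most $C\ell$, because each site is occupied at no more than one fresh time. For each remaining term,
\[
 \frac{\nu_k}{\br{X_k-z}}\le\frac{2\nu_k^\ell}{\br{X_{k-\ell}-z}}.
\]
Conditioning on $\F_{k-\ell}$ and using \eqref{fresh}, \eqref{riesz} and the first bound, we get
\[
 E_s\sum_{k=s}^{s+m-1}\frac{\nu_k}{\br{X_k-z}}\le C\ell+\frac{C(1+\eta)\sqrt m}{L}.
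\]
Since $\ell\le\sqrt m/L$, multiplying by $\eta L/\sqrt m$ proves the claim.
\end{proof}

\begin{lem}\label{lem:hit}
Let $\rho=\br{X_s-z}$ and $u=P_s(X_k=z\text{ for some }k\in[s,s+m])$. Then
\begin{equation}\label{hitup}
 u\le\frac CL\Big(1+\eta^2+\log^+\frac{\sqrt m}{\rho}\Big).
\end{equation}
Moreover, there is $c_0>0$ such that
\begin{equation}\label{hitlow}
 u\ge 1/L\qquad\text{if }\eta\le1\text{ and }\rho\le c_0\sqrt m .
\end{equation}
\end{lem}

\begin{proof}
Let $T=\inf\{k\ge s:X_k=z\}$. Apply \eqref{tanaka} with $\tau=T\wedge(s+m)$. Using $a(0)=0$, \eqref{akernel} and Lemma \ref{lem:err}, we obtain
\begin{equation}\label{stop}
 \Big|E_s\big[\log\br{X_{s+m}-z}\,\ind{T>s+m}\big]-\log\rho\Big|\le C(1+\eta^2).
\end{equation}

Let $R=\max\{\rho,\sqrt m\}$. Then
\[
 \log\br{X_{s+m}-z}\le\log R+\frac{|X_{s+m}-X_s|}{R}.
\]
By \eqref{disp} and Lemma \ref{lem:err}, the last term has conditional mean at most $C(1+\eta)$. Hence \eqref{stop} gives $\log\rho\le(1-u)\log R+C(1+\eta^2)$. Since $\log R\ge3L/8$, this proves \eqref{hitup}.

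For the lower bound we use
\[
 \log\br{X_{s+m}-z}\ge\log\sqrt m-\log^+\frac{\sqrt m}{\br{X_{s+m}-z}}.
\]
If $\eta\le1$, then \eqref{logmom} and \eqref{stop} give $(1-u)\log\sqrt m\le\log\rho+C_1$ for a constant $C_1$. With $c_0=e^{-C_1-1}$ we conclude that $u\ge1/\log\sqrt m\ge1/L$.
\end{proof}

\section{The consumed drift}\label{sec:drift}

We now show that on weak scales the walk is close to
\[
 Z_t=S_t+d_te_1 ,
\]
where $d_0=d_1=0$. As in the classical study of the range \cite{DE}, we first count the locally fresh times and then remove the returns to the distant past.

\begin{prop}\label{prop:approx}
For weak $n$, the event
\[
 G_n=\Big\{\max_{t\le2n}|X_t-Z_t|\le\sqrt n\,L^{-7\theta}\Big\}
\]
satisfies $P(G_n^c)\le CL^{-6/5}$.
\end{prop}

\begin{proof}
Summing \eqref{pbound} gives
\begin{equation}\label{psum}
 \sum_{k\le t}p_k\le C\sqrt n\,L^{1+\theta}(t/n)^{1-\gamma},\qquad n_1\le t\le4n .
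\end{equation}
By \eqref{constr}, $X_t-S_t-D_te_1$ is a martingale whose $k$-th increment has variance at most $p_k$. By Doob's inequality and \eqref{psum}, its norm stays below $n^{2/5}$ until time $2n$, except with probability $Cn^{-c}$. It therefore suffices to compare $D_t$ with $d_t$.

Put
\[
 n_2=\lceil nL^{-1/10}\rceil,\qquad \ell'=\lfloor nL^{-8}\rfloor,\qquad \hat p=\max_{n_2/2\le k\le4n}p_k\le \frac{CL^{11/10+\theta}}{\sqrt n}.
\]
We proceed in three steps.

\medskip\noindent\textbf{Step 1: Early times, and the size of the range.}
By \eqref{psum}, the times $k\le n_1$ contribute at most $Cn^{1/2-c}$ to $D_{n_2}$ and to $d_{n_2}$. For $n_1\le k<n_2$ we bound $\nu_k$ by $\nu_k^\ell$, and we use \eqref{fresh} together with \eqref{conc} for the weights $w_k=p_k\le Cn^{-1/3}$. Except with probability $Cn^{-c}$,
\begin{equation}\label{early}
 D_{n_2}+d_{n_2}\le Cn^{1/2-c}+\frac CL\sum_{k\le n_2}p_k\le C\sqrt n\,L^{-9\theta}.
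\end{equation}
The last inequality follows from \eqref{psum} and the identity $(1-\gamma)/10=10\theta$.

Let $\mathcal R_t=\{X_0,\dots,X_{t-1}\}$. The same argument with $w_k=1$ gives a constant $B$ such that
\begin{equation}\label{range}
 P(\#\mathcal R_{2n}>Bn/L)\le Cn^{-c}.
\end{equation}

\medskip\noindent\textbf{Step 2: Locally fresh times.}
For $n_2\le k\le2n$, \eqref{noreturn} and \eqref{pinsker} give
\[
 \Big|E_{k-\ell'}[\nu_k^{\ell'}]-\frac\pi{\log k}\Big|\le \frac{C\log L}{L^2}+\hat p\sqrt{\ell'}\le\frac{C\log L}{L^2}.
\]
After multiplication by $p_k$, these errors add up to at most $C\sqrt n\,L^{-1/2}$. For the lag $\ell'$ and the weights $w_k=p_k$, the right side of \eqref{conc} is at most $8\hat p^2\ell' n\le CnL^{-5}$. By Chebyshev's inequality, except with probability $CL^{-4}$,
\begin{equation}\label{middle}
 \max_{n_2\le t\le2n}\bigg|\sum_{k=n_2}^{t-1}p_k\Big(\nu_k^{\ell'}-\frac\pi{\log k}\Big)\bigg|\le\sqrt n\,L^{-8\theta}.
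\end{equation}

\medskip\noindent\textbf{Step 3: Returns to the distant past.}
Let $b_k=\nu_k^{\ell'}-\nu_k\in\{0,1\}$. We claim that for every integer $s\in[n_2,2n)$,
\begin{equation}\label{overlap}
 E_s\sum_{k=s}^{2n-1}b_k\le CL^{-3/4}\Big(\#\mathcal R_s+\frac nL\Big).
\end{equation}
Let $s_i=s+i\ell'$, for those $i\ge0$ with $s_i\le2n$. Put $A_0=\mathcal R_s$, and for $i\ge1$ let $A_i$ be the set of sites visited during $[s_{i-1},s_i)$.

Suppose that $b_k=1$ with $s\le k<2n$. The previous visit to $X_k$ took place more than $\ell'$ steps earlier. So there is an $i$ such that $X_k\in A_i$ and $k$ is the first visit to this site at or after time $s_i$. Consequently
\[
 \sum_{k=s}^{2n-1}b_k\le\sum_i\#\{z\in A_i: X_k=z\text{ for some }k\in[s_i,s_i+2n]\}.
\]
At most $C\ell'/L^2$ sites $z$ satisfy $\br{X_{s_i}-z}\le\sqrt{\ell'}/L$. Over all $i$, these sites contribute at most $Cn/L^2$. To every other $z\in A_i$ we apply \eqref{hitup} at time $s_i$, with $m=2n$ and $\eta=CL^{1/10+\theta}$. The conditional probability that $z$ is visited again is at most
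\[
 \frac CL\big(L^{1/5+2\theta}+\log L\big)\le CL^{-3/4}.
\]
Finally, \eqref{fresh} gives $E_s[\#A_i]\le\ell+C\ell'/L\le C\ell'/L$ for $i\ge1$. Summing over $i$ proves \eqref{overlap}.

We turn \eqref{overlap} into a second moment bound in the usual way. Let
\[
 b_k'=b_k\ind{\#\mathcal R_k\le Bn/L},\qquad W=\sum_{k=n_2}^{2n-1}b_k'.
\]
The variable $b_k'$ is $\F_k$-measurable, and $\#\mathcal R_k$ is non-decreasing. Hence \eqref{overlap} gives $E_s\sum_{k=s}^{2n-1}b_k'\le CnL^{-7/4}$ for every $s\in[n_2,2n)$. It follows that
\[
 E[W^2]\le2\sum_{s=n_2}^{2n-1}E\Big[b_s'\,E_s\sum_{k=s}^{2n-1}b_k'\Big]\le CnL^{-7/4}E[W]\le Cn^2L^{-7/2}.
\]
By Markov's inequality and \eqref{range},
\begin{equation}\label{late}
 P\Big(\hat p\sum_{k=n_2}^{2n-1}b_k>\sqrt n\,L^{-8\theta}\Big)\le CL^{-13/10+18\theta}+Cn^{-c}\le CL^{-6/5}.
\end{equation}

\medskip
Since $\nu_k=\nu_k^{\ell'}-b_k$, the estimates \eqref{early}, \eqref{middle} and \eqref{late} show that $\max_{t\le2n}|D_t-d_t|\le C\sqrt n\,L^{-8\theta}$, except with probability $CL^{-6/5}$. This proves the proposition.
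\end{proof}

As $n$ runs over the powers of $2$, the bounds in \eqref{strong} and in Proposition \ref{prop:approx} are summable. The Borel--Cantelli lemma gives the following.

\begin{cor}\label{cor:as}
Almost surely, $G_n$ occurs for all large weak $n$, and $\min_{n\le t\le2n}X_t\cdot e_1\ge\sqrt n$ for all large strong $n$.
\end{cor}

\section{The integral tests}\label{sec:sharp}

We cut each weak scale into windows on which Lemma \ref{lem:hit} applies with $\eta\le1$. For weak $n$, let $m$ be the largest power of $2$ with $m\le nL^{-4\theta}$, and let
\[
 \mathcal T_n=\{n,n+m,\dots,2n-m\}.
\]
By \eqref{pbound}, $p_k\le CL^{1+\theta}/\sqrt n$ for $n/2\le k\le4n$. Thus for windows of length $m$ or $2m$ in this range we may take $\eta=CL^{-\theta}\le1$. The error $\sqrt n\,L^{-7\theta}$ in the event $G_n$ is $o(\sqrt m)$.

By \eqref{psum}, $h(t)\le CL^\theta$ for $n/2\le t\le2n$. On this interval the increments of $d_t$ are at most $CL^\theta/\sqrt n$, and those of $h(t)$ are at most $CL^\theta/n$ in absolute value. Hence
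\begin{equation}\label{slow}
 |d_t-d_{t'}|\le\sqrt m,\quad |h(t)^2-h(t')^2|\le1\qquad\text{if }t,t'\in[n/2,2n],\ |t-t'|\le2m .
\end{equation}

Fix $r>0$. Let $t\in[n,2n]$ and $0\le t'\le n/L$. If $|x+d_te_1|\le r\sqrt m$, then
\[
 \frac{|x|^2}{t-t'}=h(t)^2+O(L^{-\theta}).
\]
So \eqref{lclt} gives, with constants depending on $r$,
\begin{equation}\label{ball}
 c\,\frac mn\,e^{-h(t)^2}\le P\big(|S_t-S_{t'}+d_te_1|\le r\sqrt m\big)\le C\,\frac mn\,e^{-h(t)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
For a power of two $n$, let
\[
 \Sigma_n=\sum_{k=n}^{2n-1}\frac{e^{-h(k)^2}}{k\log k}.
\]
By \eqref{strong}, the sum of $\Sigma_n$ over strong $n$ is finite. So \eqref{test} holds if and only if the sum over weak $n$ is infinite. For weak $n$, \eqref{slow} shows that
\begin{equation}\label{riemann}
 c\,\Sigma_n\le\frac1L\sum_{t\in\mathcal T_n}\frac mn\,e^{-h(t)^2}\le C\,\Sigma_n .
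\end{equation}
Fix $z\in\Z^2$. For weak $n$ and $t\in\mathcal T_n$, let $H_t$ be the event that the walk visits $z$ during $[t,t+m]$.

\medskip\noindent\textbf{Case I: The series converges.}
Let $\sigma=\inf\{k\ge t-m:|X_k-z|\le\sqrt m\}$, so that $H_t\subset\{\sigma\le t+m\}$.

If $t-m<\sigma\le t+m$, then $\br{X_\sigma-z}\ge\sqrt m$, and \eqref{hitup} for a window of length $2m$ gives $P_\sigma(H_t)\le C/L$. If $\sigma=t-m$, the same bound follows by applying \eqref{hitup} at time $t$ and then \eqref{logmom} at time $t-m$. Thus
\[
 P(H_t)\le\frac CL\,P(\sigma\le t+m).
\]

On $G_n\cap\{\sigma\le t+m\}$ there is a time $k\in[t-m,t+m]$ with $|Z_k|\le2\sqrt m$. Given the past at the first such time, Chebyshev's inequality and \eqref{slow} show that $|Z_{t+m}|\le5\sqrt m$ with probability at least $1/2$. By \eqref{ball}, \eqref{slow} and Proposition \ref{prop:approx},
\[
 P(H_t)\le\frac CL\Big(L^{-6/5}+\frac mn\,e^{-h(t)^2}\Big).
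\]
Since $\#\mathcal T_n\le2L^{4\theta}$, \eqref{riemann} gives
\[
 \sum_{t\in\mathcal T_n}P(H_t)\le CL^{-2}+C\,\Sigma_n .
\]
This is summable over weak $n$, so almost surely only finitely many of the events $H_t$ occur. By Corollary \ref{cor:as}, $z$ is also not visited during $[n,2n]$ for large strong $n$. Every site is therefore visited finitely often, and the walk is transient.

\medskip\noindent\textbf{Case II: The series diverges.}
Each event $H_t$ is determined by the time at which the next window starts. By L\'evy's conditional Borel--Cantelli lemma and \eqref{hitlow}, it is enough to show that almost surely
\begin{equation}\label{goal}
 \sum_{n\text{ weak}}\frac1L\sum_{t\in\mathcal T_n}\ind{\br{X_t-z}\le c_0\sqrt m}=\infty .
\end{equation}
For large weak $n=2^j$, let $n'=\lfloor n/L\rfloor$ and
\[
 V_j=\frac1L\sum_{t\in\mathcal T_n}\ind{|S_t-S_{n'}+d_te_1|\le c_0\sqrt m/2}.
\]
For all other $j$ put $V_j=0$. The law of the iterated logarithm gives $|S_{n'}|=o(\sqrt m)$ almost surely. In view of Corollary \ref{cor:as}, \eqref{goal} will follow once we show that $\sum_jV_j=\infty$ almost surely.

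By \eqref{ball} and \eqref{riemann}, $\sum_jE[V_j]=\infty$. Also $0\le V_j\le Cj^{4\theta-1}$, and $V_j$ depends only on the steps $\xi_k$ with $n'\le k<2n$. Hence for $i<j$ the variables $V_i$ and $V_j$ are independent unless $j-i\le C\log j$. It follows that
\[
 \operatorname{Var}\Big(\sum_{j\le J}V_j\Big)\le C\sum_{j\le J}j^{4\theta-1}(\log j)\,E[V_j]\le C\sum_{j\le J}E[V_j].
\]
By Chebyshev's inequality the partial sums tend to infinity in probability. They are non-decreasing, so they do so almost surely. Thus $z$ is visited infinitely often, and the walk is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
The walk $S_t\cdot e_1$ has bounded symmetric steps of variance $1/2$. The integral test of Kolmogorov, Erd\H os and Feller \cite{Fel} says the following. If $\psi$ is positive and eventually non-decreasing, then the probability that $S_t\cdot e_1<-\sqrt t\,\psi(t)$ infinitely often is $0$ or $1$ according as $\sum_t t^{-1}\psi(t)e^{-\psi(t)^2}$ converges or diverges.

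For weak $n$ and $t\in[n,2n]$ we have $g(t)\le CL^\theta$. By Corollary \ref{cor:as} and the hypothesis on $h$, there is a constant $K$ such that almost surely, for all large weak $n$,
\begin{equation}\label{first}
 \big|X_t\cdot e_1-S_t\cdot e_1-\sqrt t\,g(t)\big|\le \frac{K\sqrt t}{g(t)},\qquad n\le t\le2n .
\end{equation}
The functions $\psi_\pm=g\pm(K+1)/g$ are eventually positive and non-decreasing. For each of them, the series in the integral test converges if and only if \eqref{test2} holds.

Suppose that \eqref{test2} holds. The test for $\psi_-$ and \eqref{first} give $X_t\cdot e_1\ge\sqrt t/g(t)\ge c\sqrt n\,L^{-\theta}$ on $[n,2n]$, for all large weak $n$. Corollary \ref{cor:as} covers the strong $n$, so the walk is transient to the right.

Suppose that \eqref{test2} fails. Then $S_t\cdot e_1<-\sqrt t\,\psi_+(t)$ for infinitely many $t$. By \eqref{strong} and the law of the iterated logarithm, only finitely many of these times lie in $[n,2n]$ for a strong $n$. At all large remaining ones, \eqref{first} gives $X_t\cdot e_1\le-c\sqrt n\,L^{-\theta}$. Hence $\liminf_tX_t\cdot e_1=-\infty$.
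\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), Theorem \ref{thm:right} applies when $\beta<1/2$. When $\beta\ge1/2$ we have $h(n)\to0$, so \eqref{test} holds.

In (2) and (3), let $g(n)=\pi c\sqrt{\log\log\log n}$ and $g(n)=\pi c\sqrt{\log\log n}$ respectively, for large $n$. Splitting the sum in \eqref{hdef} at $n/\log^2n$ gives
\[
 h(n)=g(n)\big(1+O(1/\log n)\big).
\]
In (2) the terms of \eqref{test} are comparable to $1/(n\log n\,(\log\log n)^{\pi^2c^2})$, and the series in \eqref{test2} always diverges. In (3) the series in \eqref{test} always converges, and the terms of \eqref{test2} are comparable to $\sqrt{\log\log n}/(n(\log n)^{\pi^2c^2})$. Theorems \ref{thm:rt} and \ref{thm:dir} give the stated thresholds.
\end{proof}

\end{document}
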